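# Local scale-invariance in the random-bond Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ageing of the Glauber–Ising chain with random couplings is studied by exact methods, in the regime where weak bonds pin the domain walls and the dynamical exponent $z$ varies continuously with the temperature. Simple ageing is proven and the ageing exponents are determined. It is shown that the autoresponse has the form predicted by local scale-invariance if and only if $z=2$. The discrepancy is measured by a universal amplitude ratio, for which local scale-invariance requires the value 1. Explicit bounds fix this ratio to within 6.25% for all $z$. It exceeds 1 for every $z>2$ and tends to 2 for strong disorder.

## 1 Introduction

A magnet which is suddenly cooled from a disordered state relaxes through the slow growth of ordered domains. Its properties then depend on the time elapsed since the quench, so that it ages. If the domain size grows as $t^{1/z}$, the autocorrelation and the linear autoresponse are expected to show *simple ageing*,

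$$
C(t,s)\simeq s^{-b}f_C(t/s),\qquad TR(t,s)\simeq s^{-1-a}f_R(t/s), \tag{1}
$$

where $T$ is the temperature and $f_{C,R}(y)\sim y^{-\lambda_{C,R}/z}$ for large $y$. The fluctuation-dissipation ratio $TR/\partial_sC$, computed from these scaling forms, tends to a number $X_\infty$ as $y\to\infty$.

Dynamical scaling alone does not fix the scaling functions. Local scale-invariance (LSI) [1] also requires covariance under projective transformations of time, and predicts for any $z$

$$
f_R(y)=f_0\,y^{1+a'-\lambda_R/z}\,(y-1)^{-1-a'}, \tag{2}
$$

with a further exponent $a'$. The same form underlies the recent formulation in [2].

Henkel and Pleimling [3,4] found that the integral of (2) describes their data for the two-dimensional random-bond Ising model, for values of $z$ between 2.5 and about 5. They proposed that LSI extends to disordered ferromagnets with $z\neq2$, while pointing out that a derivation was lacking. Further numerical support followed [5]. Hinrichsen [6] showed that the spatial profile of the response used in [5] cannot be correct, and left open whether another representation of LSI might apply. Later simulations indicate that algebraic growth in two dimensions is only a transient [7], which makes numerical tests hard to interpret.

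Exact results concern other situations. The pure chain satisfies (2) with $z=2$ [8,9]. The voter model on fractals has been treated through smooth envelopes of its correlators [10]. The random-bond chain has been simulated with bounded couplings, for which $z$ eventually returns to 2 [11]. We know of no exact test of (2) in a magnet with quenched disorder and $z>2$.

We carry out such a test here. Since the spatial profile plays no part in it, the negative outcome applies to every representation of LSI which leads to (2). In section 2 we define the model and state the results. Section 3 contains exact identities at fixed disorder, and section 4 establishes dynamical scaling. LSI is tested in section 5, and we conclude in section 6.

## 2 The random-bond Ising chain

Consider the hamiltonian $\mathcal H=-\sum_iJ_i\sigma_i\sigma_{i+1}$ with independent, identically distributed couplings $J_i\le J_0$. The initial spins are independent and unbiased, and each spin is updated at unit rate by the heat-bath rule. Set

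$$
r_i=e^{2(J_0-J_i)/T}\ge1,\qquad w_i=1/r_i,\qquad \pi_i=w_{i-1}+w_i\le2 .
$$

A chain coarsens only while its domains are small compared with the equilibrium correlation length. We therefore take $J_0\to\infty$ with the law of the $r_i$ fixed. No new walls are then created, but the existing ones must still escape from weak bonds by thermal activation. In this limit, spin $i$ copies its left neighbour with probability $w_{i-1}/\pi_i$, and its right neighbour otherwise.

We write $\mathbb E$ and $\mathbb P$ for the disorder average and probability, and assume one of the following:

* *weak disorder*: $\mathbb E\,r_0<\infty$, in which case we put $\mu=1$;
* *strong disorder*: $\mathbb P(r_0>x)\sim c\,x^{-\mu}$ with $c>0$ and $0<\mu<1$.

The dynamical exponent will be that of a single wall [12], namely $z=1+1/\mu$. For example, if $J_0-J_i$ is exponentially distributed with mean $\varepsilon$, then $z=2$ for $T>2\varepsilon$ and $z=1+2\varepsilon/T$ for $T<2\varepsilon$.

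Let $C$ and $R$ be the disorder averages of $C_{00}=\langle\sigma_0(t)\sigma_0(s)\rangle$ and $R_{00}=\delta\langle\sigma_0(t)\rangle/\delta h_0(s)|_{h=0}$. We shall prove three statements.

**(I)** *Simple ageing (1) holds with $a=b=0$, and $f_C,f_R$ depend on the disorder only through $z$. There is a constant $A>0$ such that*

$$
(y-1)^{1/z}f_R(y)\to A\qquad\text{both for } y\to1 \text{ and for } y\to\infty. \tag{3}
$$

**(II)** *For $y\geq1$, with $f_C(1)=1$,*

$$
f_C(y)=2\int_0^1\frac{dv}{v}\,f_R\!\left(\frac{y+1-v}{v}\right). \tag{4}
$$

*Furthermore $f_C(y)\simeq2zA\,y^{-1/z}$ for large $y$, so that $\lambda_C=\lambda_R=1$, and $X_\infty=1/2$.*

These two statements leave LSI no freedom. If (2) holds, then (3) forces $1+a'=\lambda_R/z=1/z$ and $f_R(y)=A(y-1)^{-1/z}$. Inserting this into (4) at $y=1$ gives

$$
A=A_0:=2^{1/z-1}\,\frac{\sin(\pi/z)}{\pi}. \tag{5}
$$

**(III)** *The true amplitude satisfies*

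$$
\mathcal Q(z)\le\frac{A}{A_0}\le\left(1+\frac{z-2}{2z^2}\right)\mathcal Q(z),\qquad
\mathcal Q(z)=\frac{2\,\Gamma(1+1/z)\,\Gamma(2-2/z)}{\Gamma(1-1/z)}, \tag{6}
$$

*and $\mathcal Q(z)>1$ for all $z>2$. Equation (2) holds for $z=2$. For $z>2$ it fails for every choice of $f_0$, $a'$ and $\lambda_R$.*

The ratio of the two bounds is at most $17/16$. Some values are listed in table 1.

**Table 1.** The bounds (6) on $A/A_0$, rounded outwards. LSI requires the value 1.

| $z$ | 2 | 3 | 4 | 5 | $\to\infty$ |
|---|---|---|---|---|---|
| lower bound | 1 | 1.17 | 1.31 | 1.40 | 2 |
| upper bound | 1 | 1.25 | 1.40 | 1.50 | 2 |

## 3 Responses and correlators at fixed disorder

The local magnetizations obey the linear equation $\partial_t\langle\sigma\rangle=\mathcal L\langle\sigma\rangle$, where

$$
(\mathcal Lf)_i=\frac{(Df)_i-(Df)_{i-1}}{\pi_i},\qquad (Df)_i=w_i(f_{i+1}-f_i).
$$

This operator generates a random walk with reversible measure $\pi$ on a network with resistances $r_i$. We write $P_t=e^{t\mathcal L}$ and $p_t(i,j)=P_t(i,j)/\pi_j$. A single domain wall moves on the bonds, with the generator

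$$
(\mathcal L^*f)_i=\frac1{r_i}\left[\frac{f_{i+1}-f_i}{\pi_{i+1}}-\frac{f_i-f_{i-1}}{\pi_i}\right]
$$

and the kernel $q_t(i,k)=e^{t\mathcal L^*}(i,k)/r_k$. Both $p_t$ and $q_t$ are symmetric, and $D\mathcal L=\mathcal L^*D$. This duality, and the reduction to one-particle kernels in (8) below, go back to Schütz and Mussawisade [13].

Let $u_s(i,j)=1-\langle\sigma_i(s)\sigma_j(s)\rangle$, and define

$$
g_s(i)=w_i\,u_s(i,i+1),\qquad \eta_s(j)=\tfrac12\,[g_s(j-1)+g_s(j)],\qquad \rho_s=\frac{u_s(-1,1)}{r_{-1}+r_0}.
$$

The inequality $u_s(-1,1)\le u_s(-1,0)+u_s(0,1)$ gives $\rho_s\le2\eta_s(0)$.

A field $h_0$ has an effect only if the two neighbours of the origin disagree, which has probability $u_s(-1,1)/2$. It then shifts the mean of the new spin by $4w_{-1}w_0h_0/(T\pi_0^2)$. The shift is propagated by $P_{t-s}$, so that

$$
TR_{00}(t,s)=2\,p_{t-s}(0,0)\,\rho_s . \tag{7}
$$

For $i<j$, the function $u_s$ solves $\partial_su=(\mathcal L_i+\mathcal L_j)u$, with $u_0=1$ and $u_s(i,i)=0$. Hence

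$$
u_s(i,j)=\sum_{k,l}P_s(i,k)P_s(j,l)\,\mathrm{sgn}(l-k)\qquad(i\le j). \tag{8}
$$

Put $\tilde q_s(i,k)=q_s(i,k)+q_s(i,k-1)$. Applying the duality to step functions gives

$$
\sum_l[P_s(i+1,l)-P_s(i,l)]\,\mathrm{sgn}(l-k)=r_i\,\tilde q_s(i,k).
$$

Since (8) is antisymmetric in its two factors, it follows, for $j=i$ as well as for $j=i+1$, that

$$
g_s(i)=\sum_kP_s(j,k)\,\tilde q_s(i,k),\qquad
\rho_s=\sum_kP_s(-1,k)\,\frac{r_{-1}\tilde q_s(-1,k)+r_0\tilde q_s(0,k)}{r_{-1}+r_0}. \tag{9}
$$

We turn to the two-time correlator. The equal-time correlator evolves under $\mathcal L_i+\mathcal L_j$, apart from a source $4\eta_s(j)/\pi_j$ on the diagonal which maintains $\sigma_j^2=1$. Duhamel's formula, followed by the evolution from $s$ to $t$, gives

$$
C_{ii}(t,s)=\sum_j\pi_j^2\,p_t(i,j)p_s(i,j)+4\int_0^s\!dv\sum_j\pi_j\,p_{t-v}(i,j)\,p_{s-v}(i,j)\,\eta_v(j). \tag{10}
$$

It is natural to introduce the weighted average $\mathbb E_\pi[\,\cdot\,]=\mathbb E[\pi_0\,\cdot\,]/\mathbb E\pi_0$, with probability $\mathbb P_\pi$. We average (10), move $j$ to the origin by translation-invariance, and sum over $i$ with the semigroup property. The result is

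$$
\mathbb E_\pi C_{00}(t,s)=\mathbb E_\pi[\pi_0\,p_{t+s}(0,0)]+4\int_0^s\!dv\;\mathbb E_\pi[p_{t+s-2v}(0,0)\,\eta_v(0)]. \tag{11}
$$

## 4 Dynamical scaling

Averages in strongly disordered systems may be dominated by rare samples. We first exclude this, and then take the scaling limit. The symbol $\lesssim$ denotes an inequality up to a constant factor, uniformly when ratios of times stay in a compact subset of $(0,\infty)$.

### 4.1 Moment bounds

Let $G_\omega$ and $H_\omega$ be the Laplace transforms in time of $p_t$ and $q_t$. The admittance of the half-chain starting at site $i$ is

$$
\beta_i=\min_{f_i=1}\sum_{j\ge i}\left[\omega\pi_jf_j^2+w_j(f_{j+1}-f_j)^2\right]=\omega\pi_i+\frac1{r_i+1/\beta_{i+1}} . \tag{12}
$$

Let $\alpha_i$ be its mirror image. The continued fractions for the two walks give

$$
\frac1{G_\omega(0,0)}=\alpha_0+\beta_0-\omega\pi_0,\qquad
\frac1{H_\omega(i,i)}=\omega\left(r_i+\frac1{\alpha_i}+\frac1{\beta_{i+1}}\right). \tag{13}
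$$

In particular, $\omega\,G_\omega(0,0)H_\omega(i,i)\le1$ for $i=-1,0$.

For an interval $I=[0,k]$, let $\pi(I)$ and $r(I)$ be the sums over its sites and over its bonds. The minimum principle in (12), and its analogue for the wall, yield

$$
G_\omega(0,0)\le\frac1{\omega\pi(I)}+r(I),\quad
H_\omega(0,0)\le\frac1{\omega r(I)}+\pi(I),\quad
\beta_0\le\omega\pi(I)+\frac1{r(I)} . \tag{14}
$$

For $s$ comparable with $t$ and any integer $\ell\ge0$, the spectral theorem gives

$$
|\partial_s^\ell\,p_s(i,k)|\lesssim t^{-\ell-1}\sqrt{G_{1/t}(i,i)\,G_{1/t}(k,k)}, \tag{15}
$$

and likewise for $q$ and $H$.

Now take $t\ge1$, $\omega=1/t$ and $L=\lceil t^{1/z}\rceil$, so that $t/L$ is of order $L^{1/\mu}$. Put

$$
Y_k=H_\omega(k,k)/L,\qquad V=L\,G_\omega(0,0)/t .
$$

**Bounds on $Y_k$ and $\beta_0$.** Choose $I=[0,L]$. For strong disorder, $\mathbb P(r(I)\le x)\le\mathbb P(r_0\le x)^L\le e^{-c'Lx^{-\mu}}$. For weak disorder, $r(I)\ge L$. By (14), all moments of $Y_k$ and of $t\beta_0/L$ are therefore bounded uniformly in $t$.

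Let $W_k=Y_{-1}+Y_0+Y_{k-1}+Y_k$. Equations (9) and (15) give

$$
\eta_s(0)\lesssim\frac Lt\sum_kP_s(0,k)\,W_k .
$$

By reversibility, the disorder seen from the walker is stationary under $\mathbb P_\pi$. Jensen's inequality then shows that all moments of $\sum_kP_s(0,k)W_k$ are bounded under $\mathbb P_\pi$. They are also bounded under $\mathbb P$, by Hölder's inequality, because $\mathbb E\pi_0^{-\delta}<\infty$ for $\delta<\mu$.

**Bounds on $V$.** Given $\gamma>0$, let $I$ end at the first $k$ with $\sum_{0\le i<k}w_i\ge2t/\gamma$. Then $\mathbb Ek\lesssim1+t/\gamma$. By (14), the event $G_\omega(0,0)>\gamma$ requires $r(I)>\gamma/2$. Applying Wald's identity to $\min(r_i,\gamma/2)$, we obtain

$$
\mathbb P(G_\omega(0,0)>\gamma)\lesssim(1+t/\gamma)\,\gamma^{-\mu}.
$$

On this event $\pi_0<t/\gamma$, since $G_\omega(0,0)\le t/\pi_0$. For $x\ge1$, this gives

$$
\mathbb P(V>x)\lesssim x^{-\mu},\qquad \mathbb P_\pi(V>x)\lesssim x^{-1-\mu}.
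$$

Under $\mathbb P_\pi$, the variable $t^{1/z}p_t(0,0)$ is thus bounded in $L^{1+\mu/2}$, and $t^{1-1/z}\eta_t(0)$ is bounded in every $L^m$. This remains true for $t\le1$, where $p_t(0,0)\le1/\pi_0$ and $\eta_t\le1$. For all $\tau,s>0$, Hölder's inequality gives

$$
\mathbb E_\pi[p_\tau(0,0)\,\eta_s(0)]\le\mathrm{const}\cdot\tau^{-1/z}s^{-1+1/z}, \tag{16}
$$

and the correspondingly rescaled product is uniformly integrable.

**The unweighted response.** We use the interpolation inequality of Landau and Kolmogorov: for a smooth function on $[0,1]$ and $\delta=1/(\ell+1)$,

$$
\sup|f|\le\mathrm{const}_\ell\left(\|f\|_1+\|f\|_1^{1-\delta}\sup|f^{(\ell)}|^{\delta}\right).
$$

We apply it to $q_v(i,k)\ge0$ on $v\in[s/2,s]$. The mean of this function is $\lesssim H_\omega(i,k)/t\le Y_iL/t$, and its derivatives are bounded by (15). Hence

$$
q_s(i,k)\lesssim\frac Lt\,Y_i^{1-\delta}(Y_i+Y_k)^\delta .
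$$

By (13) we have $VY_i\le1$ for $i=-1,0$. For $\tau$ and $s$ comparable with $t$, equations (7) and (9) now give

$$
t\,TR_{00}(s+\tau,s)\lesssim V^\delta\sum_kP_s(0,k)\,W_k^\delta . \tag{17}
$$

Choosing $4\delta<\mu$, we see that the left-hand side is bounded in $L^2(\mathbb P)$.

### 4.2 The scaling limit

We measure lengths in units of $n$, the $\pi_i$ in units of $M_n$, the $r_i$ in units of $N_n$, and times in units of $t_n=M_nN_n\propto n^z$. Here $M_n=n\,\mathbb E\pi_0$, and

$$
N_n=n\,\mathbb Er_0\ \ \text{(weak disorder)},\qquad N_n=[c\,\Gamma(1-\mu)\,n]^{1/\mu}\ \ \text{(strong disorder)} .
$$

As $n\to\infty$, the measure with weights $\pi_i$ tends to $dx$. The measure with weights $r_i$ tends in law to $dS$, where $S$ has stationary independent increments and $\mathbb Ee^{-kS(x)}=e^{-xk^\mu}$ for $x>0$. The limit is the same under $\mathbb P$ and $\mathbb P_\pi$, which differ only on two bonds. By Skorokhod's representation we may assume almost sure convergence.

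The limiting one-particle processes are known [14,15]. We need the convergence of their kernels, and obtain it by the usual continuity argument for Krein strings [16]. All quantities in this argument are rescaled.

Fix a continuity point $x_0$ of $S$. Let $\psi$ be the decreasing solution of $\mathcal L\psi=\omega\psi$ to the right of $x_0$, with $\psi(x_0)=1$, and put $\jmath=-D\psi$. Both functions are positive and decreasing, and $\jmath(x_0)$ is bounded by (14). Since $\pi_i\le2$, the function $\jmath$ is uniformly Lipschitz. Every subsequence therefore has a further subsequence which converges, at the continuity points of $S$, to a bounded solution of

$$
d\psi=-\jmath\,dS,\qquad d\jmath=-\omega\psi\,dx . \tag{18}
$$

This solution is unique. Indeed, the difference of two distinct solutions would start from zero with a non-zero slope, and would grow without bound. The same reasoning applies to the left of $x_0$.

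In particular, the admittances at the origin converge to independent, identically distributed limits $\alpha,\beta$. By (13), $G_\omega(0,0)\to\mathsf G=1/(\alpha+\beta)$. To the right of $x_0$, the functions $G_\omega(x_0,\cdot)$ and $H_\omega(x_0,\cdot)$ are proportional to $\psi$ and $\jmath$, with prefactors given by (13). They converge as well.

By (14) and (15), the non-negative kernels $p_t$ and $q_t$ are equicontinuous in $t>0$ and locally bounded in space. Convergence of their Laplace transforms thus implies their convergence, for each $t>0$ and almost every $x$, to limits $\mathsf p_t(x_0,x)$ and $\mathsf q_t(x_0,x)$.

The probability that the walker leaves $[-K,K]$ before time $t$ is at most $e^{\omega t}$ times the sum of the reciprocals of the growing solutions, normalised at the origin and evaluated at $\pm K$. It is therefore uniformly small for large $K$. The Cauchy–Schwarz inequality and the bounds on $W_k$ show that the region $|x|>K$ is negligible in (9). In the remaining region, dominated convergence applies, because the weights $\pi_i$ have a bounded density. We conclude that, jointly and in law,

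$$
M_n\,p_{t_n\tau}(0,0)\to\mathsf p_\tau:=\mathsf p_\tau(0,0),\qquad
N_n\,\rho_{t_ns},\ N_n\,\eta_{t_ns}(0)\to\varrho_s:=2\int dx\;\mathsf p_s(0,x)\,\mathsf q_s(0,x). \tag{19}
$$

The same argument applies to (8), and hence to the bounded quantity $C_{00}(t,s)=\sum_jP_{t-s}(0,j)[1-u_s(0,j)]$. Its averages under $\mathbb P$ and $\mathbb P_\pi$ therefore have a common limit $f_C(t/s)$.

### 4.3 The scaling functions

Equations (7), (17) and (19) show that the rescaled averaged response converges to

$$
F(\tau,s)=2\,\mathbb E[\mathsf p_\tau\,\varrho_s],\qquad \tau=t-s. \tag{20}
$$

Define $(\Theta_\tau S)(x)=\tau^{-1+1/z}S(\tau^{1/z}x)$. These transformations preserve the law of $S$, and

$$
\mathsf p_\tau=\tau^{-1/z}\,\mathsf p_1\circ\Theta_\tau,\qquad \varrho_s=s^{-1+1/z}\,\varrho_1\circ\Theta_s .
$$

Hence $F(\tau,s)=s^{-1}f_R(1+\tau/s)$, which gives $a=0$.

The flow $\Theta$ is mixing, because increments of $S$ on widely separated scales are asymptotically independent. Moreover, $\mathsf p_1\in L^{1+\mu/2}$ and $\varrho_1$ has all moments. The average in (20) therefore factorises both for $\tau/s\to0$ and for $\tau/s\to\infty$. This proves (3), with

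$$
A=2\,\mathbb E\mathsf p_1\;\mathbb E\varrho_1 . \tag{21}
$$

Positivity of $A$ will follow from (6). This establishes (I).

By (16), we may pass to the limit in (11), also at $t=s$. The first term vanishes and we find

$$
f_C(y)=2\int_0^1dv\,F(y+1-2v,v),
$$

which is (4). For large $y$, equations (3) and (16) give $f_C(y)\simeq2zAy^{-1/z}$. Since $\mathsf p_\tau$ is convex in $\tau$, the function $f_C$ is convex and this asymptotic form may be differentiated. Thus

$$
X_\infty=\lim_{y\to\infty}\frac{f_R(y)}{-y\,f_C'(y)}=\frac12 ,
$$

which completes the proof of (II).

## 5 Test of local scale-invariance

For $z=2$, the limit $S(x)=x$ is not random. Then (20) factorises for all times and (2) holds.

For general $z$, we set the rescaled value of $\omega$ equal to 1 and put $\hat\varrho=\int_0^\infty ds\,e^{-2s}\varrho_s$. By scaling,

$$
\mathbb E\mathsf G=\Gamma(1-1/z)\,\mathbb E\mathsf p_1,\qquad \mathbb E\hat\varrho=2^{-1/z}\,\Gamma(1/z)\,\mathbb E\varrho_1 .
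$$

Comparing (5) and (21), we obtain

$$
A/A_0=4\,\mathbb E\hat\varrho\;\mathbb E\mathsf G . \tag{22}
$$

The main observation is that $\mathbb E\hat\varrho$ is a capacity, namely that of the diagonal for a pair of walkers. It can therefore be bounded from both sides by the classical principles of Thomson and Dirichlet [17]. We apply them on the lattice, writing $\hat\eta(j)=\int_0^\infty ds\,e^{-2\omega s}\eta_s(j)$. The moment bounds of section 4.1 justify the subsequent limits, taken with $\omega=1/t_n$.

### 5.1 Lower bound

Define

$$
\mathcal K(i,j)=\int_0^\infty dt\,e^{-2\omega t}p_t(i,j)^2,\qquad \nu_j=2\omega\,[\pi_j+4\hat\eta(j)] .
$$

The Laplace transform of (10) at equal times, and the semigroup property, give

$$
\sum_j\mathcal K(i,j)\,\pi_j\nu_j=1,\qquad \sum_j\mathcal K(i,j)\,\pi_j=\tfrac12\,G_\omega(i,i). \tag{23}
$$

For bounded stationary sequences $f,f'$, consider the symmetric form

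$$
(f,f')=\mathbb E_\pi\Big[f_0\sum_j\mathcal K(0,j)\,\pi_jf'_j\Big].
$$

The matrix $\mathcal K$ is positive semi-definite, being an integral of entrywise squares of such matrices. Averaging its quadratic form over a long interval shows that $(f,f)\ge0$.

We choose $f_j=2/G_\omega(j,j)$, which is bounded by $2(1+\omega)\pi_j$. The first relation in (23) gives $(\nu,\nu)=\mathbb E_\pi\nu_0$ and $(f,\nu)=\mathbb E_\pi f_0$. The second, together with $2f_0f_j\le f_0^2+f_j^2$, gives $(f,f)\le\mathbb E_\pi f_0$. Expanding $(\nu-f,\nu-f)\ge0$, we find $\mathbb E_\pi\nu_0\ge\mathbb E_\pi f_0$.

In the scaling limit the term $2\omega\pi_0$ is negligible, and this becomes

$$
4\,\mathbb E\hat\varrho\ \ge\ \mathbb E[1/\mathsf G]=2\,\mathbb E\beta . \tag{24}
$$

By (22), we have $A/A_0\ge\mathbb E\mathsf G\;\mathbb E[1/\mathsf G]$. *LSI is therefore impossible unless the Green function is self-averaging.*

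### 5.2 Upper bound

For $i\le j$, let

$$
\chi(i,j)=1-2\omega\int_0^\infty ds\,e^{-2\omega s}u_s(i,j).
$$

This function equals 1 on the diagonal and solves $(\mathcal L_i+\mathcal L_j)\chi=2\omega\chi$ elsewhere. It is the Laplace transform of the meeting time of two walkers which jump at unit rate, so it decays exponentially in $j-i$.

For a stationary, exponentially decaying function $\phi$ with $\phi(i,i)=1$, define the energy per site

$$
\begin{aligned}
\mathcal E(\phi)=\mathbb E\Big[\,&2\omega\pi_0\sum_{j>0}\pi_j\,\phi(0,j)^2+\pi_0\sum_{j\ge0}w_j\big(\phi(0,j+1)-\phi(0,j)\big)^2\\
&+w_{-1}\sum_{j\ge0}\pi_j\big(\phi(-1,j)-\phi(0,j)\big)^2\Big].
\end{aligned}
$$

Summation by parts shows that the associated bilinear form $\mathcal E(\chi,\phi)$ equals the flux out of the diagonal,

$$
\mathbb E\big[\pi_0w_0(1-\chi(0,1))+\pi_0w_{-1}(1-\chi(-1,0))\big]=4\omega\,\mathbb E[\pi_0\hat\eta(0)] .
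$$

This does not depend on $\phi$. The Cauchy–Schwarz inequality then gives $4\omega\,\mathbb E[\pi_0\hat\eta(0)]\le\mathcal E(\phi)$.

We take for $\phi(i,\cdot)$ the minimiser in (12). It satisfies

$$
\phi(-1,j)=\frac{\phi(0,j)}{1+r_{-1}\beta_0}\quad(j\ge0),\qquad \sum_{j\ge0}\pi_j\,\phi(0,j)^2=\beta_0',
$$

where the prime denotes $\partial_\omega$. Consequently,

$$
4\omega\,\mathbb E[\pi_0\hat\eta(0)]\le\mathbb E\big[\pi_0(\beta_0+\omega\beta_0')\big]+\mathbb E\left[\frac{r_{-1}\,\beta_0^2\,\beta_0'}{(1+r_{-1}\beta_0)^2}\right]. \tag{25}
$$

The last term increases with $\beta_0$ and with $\beta_0'$. In these two quantities we may therefore replace $w_{-1}$ by 1. This makes them independent of $r_{-1}$ and does not affect their limits. For fixed $x>0$, the tail of $r_{-1}$ gives

$$
n\,\mathbb E\frac{xr_{-1}/N_n}{(1+xr_{-1}/N_n)^2}\ \longrightarrow\ \mu\,\Gamma(1+\mu)\,x^\mu ,
$$

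and the left-hand side is $\lesssim x^\mu$ uniformly in $n$ and $x$. For strong disorder this uses $\int_0^\infty v^{-\mu}(1+v)^{-2}dv=\Gamma(1-\mu)\Gamma(1+\mu)$. For weak disorder it is dominated convergence.

Finally, $\beta_0$ is concave in $\omega$ by (12), and its limit is almost surely differentiable at a given $\omega$ by scaling. Hence $\beta_0'$ converges too, and $\omega\beta_0'\le\beta_0$ controls its moments. The limit of (25) is

$$
4\,\mathbb E\hat\varrho\ \le\ \mathbb E\big[\beta+\beta'+\mu\,\Gamma(1+\mu)\,\beta^{1+\mu}\beta'\big]. \tag{26}
$$

### 5.3 Evaluation of the bounds

It remains to compute moments of $\beta$. Its law is known from the theory of hopping transport [12,18], and we recall the short derivation. Put $\theta=1-1/z=1/(1+\mu)$.

When the origin is moved to the left, equation (18) shows that $Z=1/\beta$ is a stationary process with $dZ=dS-Z^2dx$. The function $\varphi(k)=\mathbb Ee^{-kZ}$ therefore satisfies

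$$
\varphi''(k)=k^{\mu-1}\varphi(k). \tag{27}
$$

The bounded solution with $\varphi(0)=1$ is

$$
\varphi(k)=\frac2{\Gamma(\theta)}\,\xi^\theta K_\theta(2\xi),\qquad \xi=\theta\,k^{1/(2\theta)},
$$

where $K_\theta$ is a modified Bessel function. Its integral and its expansion at the origin give

$$
\mathbb E\beta=\int_0^\infty\varphi\,dk=\theta^{1-2\theta}\,\Gamma(2\theta),\qquad
-\varphi'(0)=\theta^{2\theta}\,\frac{\Gamma(1-\theta)}{\Gamma(1+\theta)} .
$$

Since $\alpha$ and $\beta$ are independent, $\mathbb E\mathsf G=\int_0^\infty\varphi'^2\,dk$. Multiplying (27) by $\varphi$ and by $k\varphi'$, and integrating, we obtain respectively

$$
-\varphi'(0)=\int_0^\infty\big(\varphi'^2+k^{\mu-1}\varphi^2\big)\,dk,\qquad
\int_0^\infty\varphi'^2\,dk=\mu\int_0^\infty k^{\mu-1}\varphi^2\,dk .
$$

Hence $\mathbb E\mathsf G=-(1-\theta)\varphi'(0)$, and

$$
\mathbb E\mathsf G\;\mathbb E[1/\mathsf G]=2\,\mathbb E\mathsf G\;\mathbb E\beta=\frac{2\,\Gamma(2-\theta)\,\Gamma(2\theta)}{\Gamma(\theta)}=\mathcal Q(z). \tag{28}
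$$

With (22) and (24), this is the lower bound in (6). For $\mu<1$ the function $\varphi$ is not an exponential, so $\mathsf G$ is not constant. Jensen's inequality applied to (28) then gives $\mathcal Q(z)>1$.

For the upper bound, we use that $\beta$ scales in law as $\omega^\theta$. It follows that $\mathbb E\beta'=\theta\,\mathbb E\beta$ and $\mathbb E[\beta^{1+\mu}\beta']=\theta\,\mathbb E\beta^{2+\mu}$. Moreover, by (27),

$$
\Gamma(2+\mu)\,\mathbb E\beta^{2+\mu}=\int_0^\infty k^{1+\mu}\varphi\,dk=\int_0^\infty k^2\varphi''\,dk=2\,\mathbb E\beta .
$$

Equation (26) becomes

$$
4\,\mathbb E\hat\varrho\le\big[1+\theta+2\theta(1-\theta)\big]\,\mathbb E\beta=\left(1+\frac{z-2}{2z^2}\right)2\,\mathbb E\beta .
$$

With (22) and (28), this is the upper bound in (6), and (III) is proven. At $z=2$ both bounds equal 1, and we recover the known response $TR=1/(\pi\sqrt{2s(t-s)})$ of the pure chain [8,9].

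The conclusion extends to the thermoremanent magnetization, which is the quantity tested in [3,4]. It is proportional to $\int_0^sR(t,v)\,dv$. By (17), its increments in $s$ converge to integrals of the scaling function (20). For $z>2$ it therefore cannot have the form obtained by integrating (2).

## 6 Discussion

The random-bond chain has the features which motivated the extension of LSI to disordered magnets. It shows simple ageing, and its dynamical exponent can be tuned through the temperature. Its equation of motion is even linear. Nevertheless, its autoresponse is not of the form (2) for any $z>2$, so that simple ageing in a disordered ferromagnet does not imply LSI.

The reason is visible in (7). In each sample the response is the product of a function of $t-s$ and a function of $s$, just as in the pure chain. For $z>2$, however, both factors remain random at arbitrarily late times, and they are correlated. The form (2) is what one obtains by neglecting this correlation. Since the factors decouple for $t/s\to1$ and for $t/s\to\infty$, a single LSI curve reproduces both asymptotes exactly, including their amplitudes. This may help to explain why fits to (2) can be convincing. In between, (4) and (6) show that $f_R$ must somewhere lie below that curve by at least the factor $\mathcal Q(z)$.

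The autocorrelator offers a test without adjustable parameters. Together with (4), LSI would give

$$
f_C(y)=\frac{\sin(\pi/z)}{\pi}\int_0^{2/(1+y)}dv\;v^{1/z-1}(1-v)^{-1/z},
$$

whereas the true tail of $f_C$ is larger by the factor $A/A_0$ of table 1.

Random signs of the couplings can be removed by a gauge transformation which leaves $C$ and $R$ unchanged. All our results therefore hold for the corresponding spin-glass chain. There $z$ and $a'$, read off from (3) as $1/z-1$, depend on the distribution of the couplings, while $\lambda_C$, $\lambda_R$ and $X_\infty$ do not.

Several questions remain. We have bounded $A$, but have not found $f_R$ in closed form. We have not treated the marginal tail between weak and strong disorder, nor distributions with a broad tail of strong bonds. Finally, our proof uses the linearity of the one-dimensional dynamics, and does not decide the form of $f_R$ in two dimensions. It does suggest measuring the sample-to-sample fluctuations of the local response there, since in the chain it is their persistence which destroys LSI.
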